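# How many samples does efficient routing need? The sharp threshold and the optimal regret in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critically loaded queue has $n$ exponential servers with unknown rates. The router sees one sampled service time from each of $r$ random servers. Atar and Shwartz proved that $r=n^{1/2+\varepsilon}$ samples suffice to attain the optimal full-information diffusion limit. We prove that $r/\sqrt n\to\infty$ is necessary and sufficient, even when policies may learn from every service completion. For every $r$ and every list of rates, we determine the minimal regret up to constant factors and show that the Atar–Shwartz policy attains it. For $r=o(\sqrt n)$, we identify the exact optimal diffusion limit and a parameter-free policy that attains it.

## 1. Known results and what is new

Let $\hat X^n$ be the diffusion-scaled number of customers in a queue with $n$ heterogeneous servers. Suppose the empirical law of the service rates tends to $m$, and put $\mu_*=\min\operatorname{supp}m$. When the rates are known, routing to the fastest idle server gives the limit

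$$\xi(t)=\xi_0+\beta t+\varsigma w(t)+\mu_*\int_0^t\xi(s)^-ds. \tag{1}$$

This is due to Armony [1] for finitely many pools and to Atar [3] for random rates. For routing to the longest-idle server, $\mu_*$ is replaced by $\int x^2dm/\int x\,dm$ [3]. Büke and Qin [7] extended the latter result to all "totally blind" policies.

Atar and Shwartz [4] showed that (1) is asymptotically a lower bound for all non-idling policies. Their main theorem says that it is attained with one sample from each of $n^{1/2+\varepsilon}$ servers, from a special initial configuration.

To my knowledge, this is still the best result on the problem, and no lower bound on the number of samples or rate of convergence has been proved. Related work treats other models: optimality gaps for multiclass queues with known parameters [2], parallel queues with known individual rates [6], and learning with two servers [11].

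This paper proves three new results.

1. **The sharp threshold (Theorem 1).** The condition $r/\sqrt n\to\infty$ suffices, from any initial configuration. If it fails, no policy attains (1), unless $m$ is a point mass.
2. **The optimal regret (Theorem 2).** We give matching upper and lower bounds for all $0\le r\le n$, uniformly over the rates.
3. **The exact optimum below the threshold (Theorem 3).** For $r=o(\sqrt n)$, the optimal limit is (1) with $\mu_*$ replaced by an explicit function of time.

All results concern finite horizons and non-idling policies. For $r$ of order exactly $\sqrt n$, we determine the order of the optimal regret but not an optimal limit process.

## 2. Model and results

### The system

Fix $0<a<b$, $B>0$ and a horizon $T>0$. The $n$th system has deterministic rates $a\le x_1\le\dots\le x_n\le b$, with empirical law $m_n$. We usually suppress $n$ in the notation.

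Server $k$ has rate $\mu_k=x_{\pi(k)}$, where $\pi$ is a uniform random permutation. Write $\ell=\pi^{-1}$. Servers $1,\dots,r$ are sampled, so the sampled rates form a uniformly random subset, as in [4]. Given $\pi$, the samples $\sigma_1,\dots,\sigma_r$ are independent exponentials with rates $\mu_1,\dots,\mu_r$. Set $\sigma_k=0$ for $k>r$.

The arrival process $A$ is a renewal process with interarrival times distributed as $U/\lambda_n$, where $U>0$, $EU=1$ and $EU^2<\infty$. Let $X(t)$ be the number of customers, and let $\hat X=(X-n)/\sqrt n$. We always assume

$$\beta_n:=n^{-1/2}\Big(\lambda_n-\sum_ix_i\Big)\in[-B,B],\qquad \hat X(0)\Rightarrow\xi_0 .$$

The objects $(\pi,\sigma)$, $A$, $X(0)$ and the router's random seed are independent. Given all of these, $N_1,\dots,N_n$ are independent Poisson clocks with rates $\mu_1,\dots,\mu_n$. Let $I_k(t)$ indicate that server $k$ is idle. Its completions are counted by
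$$D_k(t)=\int_0^t(1-I_k(s-))\,dN_k(s).$$
Policies are non-preemptive and non-idling, so $I:=\sum_kI_k=(X-n)^-$. A policy chooses which servers are initially idle, and which idle server receives each arrival.

Let $\mathcal F_t$ be generated by $X(0)$, the seed, the samples, the whole arrival path, and all the $D_k$ up to time $t$. Let $\mathcal G_t$ contain, in addition, $\pi$ and the clocks up to time $t$. All policies are $\mathcal G_t$-adapted.

A policy is **admissible** if its decisions at time $t$ are functions of the observations generating $\mathcal F_t$. It may know the list $(x_i)$ and learn online, but it does not see $\pi$. Our lower bounds on expected cost average over $\pi$, so they also hold for the worst labelling.

The **Atar–Shwartz policy** $\Pi_0$ gives ranks $1,\dots,r$ to the sampled servers, in decreasing order of $\sigma_k$. An unsampled server $k$ has rank $k$. Each arrival goes to the idle server of highest rank.

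For the limit theorems we use the following condition, which is implied by the assumptions of [4]:

**(H)** $m_n\to m$ weakly, $\beta_n\to\beta$, and $\#\{i:x_i<\mu_*-\varepsilon\}=o(\sqrt n)$ for every $\varepsilon>0$.

Under (H), put $\mu=\int x\,dm$ and $\varsigma^2=\mu(1+\operatorname{Var}U)$. Let $\xi$ solve (1), with $w$ a standard Brownian motion independent of $\xi_0$.

### The threshold

**Theorem 1.** *Assume (H).*

*(a) If $r_n/\sqrt n\to\infty$, then $\hat X^n\Rightarrow\xi$ under $\Pi_0$. This remains true if the initially idle set and the order among unsampled servers are arbitrary functions of $\pi,\sigma,X(0)$ and the seed.*

*(b) Suppose $m$ is not a point mass and $r_n=O(\sqrt n)$. Let $F$ be bounded, continuous and nondecreasing, and strictly increasing on $[0,\infty)$. Then every sequence of admissible policies satisfies*
$$\liminf_n EF(\hat X^n(T))>EF(\xi(T)).$$

Part (a) contains the main theorem of [4]. Part (b) also applies along subsequences. Hence, for nondegenerate $m$, the limit $\xi$ is attainable if and only if $r_n/\sqrt n\to\infty$. The same holds for the optimal queue-length limit $\xi^+$.

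### The optimal regret

Let $X^*$ be the number of customers in the ideal system, which knows the rates, may preempt, and always uses the fastest servers. It starts from $X^*(0)=X(0)$. Its departure rate is $\sum_ix_i-H((X^*-n)^-)$, where $H(j)=\sum_{i\le j}x_i$. The **regret** of a policy is
$$\mathcal R=EX(T)-EX^*(T).$$

Let $\bar F(s)=\int e^{-sx}m_n(dx)$ be the tail function of a sample. For $u\in(0,\infty]$, define $s(u)\ge0$ by $\bar F(s(u))=u\wedge1$, and set
$$\nu_u(dx)=\frac{xe^{-s(u)x}\,m_n(dx)}{\int x'e^{-s(u)x'}m_n(dx')},\qquad G_y(u)=\nu_u((y,b]).$$
For $k\le r$, the variable $\bar F(\sigma_k)$ is uniform on $(0,1)$, and $\nu_u$ is the law of $\mu_k$ given $\bar F(\sigma_k)=u$. With $z/0=\infty$ and $n_y=\#\{i:x_i\le y\}$, define
$$\Phi(y)=\int_{\sqrt n}^\infty G_y(z/r)\,\frac{n}{z^2}\,dz,\qquad \Delta_n(r)=\int_a^b\min\{n_y,\Phi(y)\}\,dy .$$

**Theorem 2.** *Let $X(0)=n$. There are $c,C,n_0>0$, depending only on $a,b,B,T$ and the law of $U$, such that for all $n\ge n_0$, all lists of rates and all $0\le r\le n$,*
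$$c\,\Delta_n(r)\le\inf_{\Pi\text{ admissible}}\mathcal R(\Pi)\le\mathcal R(\Pi_0)\le C\,\Delta_n(r).$$

**Corollary.** *In the setting of Theorem 2, let $R=r/\sqrt n\ge2$.*

*(i) Suppose the rates take fixed values $v_1<\dots<v_q$, with $q\ge2$, each on a proportion of the servers that is bounded away from zero. The optimal regret has order*
$$\begin{cases}\sqrt n\,R^{-(v_2/v_1-1)},& v_2<2v_1,\\ \sqrt n\,R^{-1}\log R,& v_2=2v_1,\\ \sqrt n\,R^{-1},& v_2>2v_1.\end{cases}$$

*(ii) If $x_i=a+(b-a)i/n$, the optimal regret has order $\sqrt n/\log R$.*

In case (i), bounded regret is therefore possible exactly when $v_2>2v_1$ and $r$ is of order $n$.

### Below the threshold

Define
$$\gamma(t)=\frac{\int x^2e^{-tx}m(dx)}{\int xe^{-tx}m(dx)},\qquad \eta(t)=\xi_0+\beta t+\varsigma w(t)+\int_0^t\gamma(s)\eta(s)^-ds .$$

The policy $\Pi_1$ uses no samples. It sends an arrival to any idle server that has completed at least two jobs. If there is none, it uses the longest-idle server.

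**Theorem 3.** *Assume (H) and $X(0)\ge n$.*

*(a) If $r_n=o(\sqrt n)$, then for every sequence of admissible policies there are processes $\Xi^n\le\hat X^n$ with $\Xi^n\Rightarrow\eta$.*

*(b) Under $\Pi_1$, $\hat X^n\Rightarrow\eta$.*

The function $\gamma$ decreases from the longest-idle-server coefficient at $t=0$ to the full-information coefficient $\mu_*$ as $t\to\infty$.

**Conventions.** In Sections 3–6, statements hold for $n\ge n_0$. The number $n_0$ and the positive constants $c,C$ are uniform over the list of rates, $r$, the policy, $t$ and $y$. We often use the fact that reweighting a law by a nondecreasing function makes it stochastically larger. In particular, $G_y$ is nondecreasing. Note also that
$$b^{-1}\log^+(1/u)\le s(u)\le a^{-1}\log^+(1/u),\qquad \sqrt n\,G_y(\sqrt n/r)\le\Phi(y)\le\sqrt n. \tag{2}$$

## 3. Preliminaries

We use three standard facts about simple point processes [5, Chapters II and VI].

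- **Time change.** A process with infinitely many points and continuous compensator $\Lambda$ equals $N^\circ\circ\Lambda$, where $N^\circ$ is a unit Poisson process independent of the initial $\sigma$-field.
- **Innovations.** Its intensity in a smaller filtration to which it is adapted is the conditional expectation of the original intensity.
- **Likelihood.** Under a fixed admissible policy, the likelihood of a rate vector $(y_1,\dots,y_n)$ given $\mathcal F_t$ is proportional to $\prod_kL_k(y_k)$, where
$$L_k(y)=y^{d_k}e^{-ye_k},\qquad d_k=1_{\{k\le r\}}+D_k(t),\qquad e_k=\sigma_k+\int_0^t(1-I_k)\,ds. \tag{3}$$

For measurable $\alpha$ with values in $[0,b]$, let $\Psi_\alpha(f)$ be the solution of $z=f+\int_0^\cdot\alpha z^-ds$. By Gronwall's inequality, $\Psi_\alpha$ is Lipschitz in the uniform norm on $[0,T]$. If $g$ is absolutely continuous and nondecreasing with $g(0)=0$, then
$$\Psi_\alpha(f+g)\ge\Psi_\alpha(f)+e^{-bT}g\quad\text{on }[0,T]. \tag{4}$$
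Indeed, the difference $\delta$ of the two solutions satisfies $\delta'=g'-c(t)\delta$ for some $c(t)\in[0,b]$.

Let $D=\sum_kD_k$ and $\Lambda(t)=\int_0^t\sum_k\mu_k(1-I_k)\,ds$. Put $W(t)=n^{-1/2}(A(t)-\lambda_nt-D(t)+\Lambda(t))$. As in [3, 4],
$$\hat X(t)=\hat X(0)+\beta_nt+W(t)+n^{-1/2}\int_0^t\sum_k\mu_kI_k\,ds. \tag{5}$$

For an admissible policy, let $\hat\mu_k(t)=E[\mu_k\mid\mathcal F_t]$. Define $\tilde W$ like $W$, with $\hat\mu_k$ in place of $\mu_k$. Since $\sum_k\hat\mu_k=\sum_ix_i$, we also have
$$\hat X(t)=\hat X(0)+\beta_nt+\tilde W(t)+n^{-1/2}\int_0^t\sum_k\hat\mu_kI_k\,ds. \tag{6}$$

**Lemma 1.**

*(i) The variables $\sup_{t\le T}|\hat X(t)|$ are tight, uniformly over rates and policies.*

*(ii) If $n^{-1}\sum_ix_i\to\mu$, then $(\hat X(0),W)\Rightarrow(\xi_0,\varsigma w)$. For admissible policies, the same holds with $\tilde W$.*

*(iii) For each $K\ge0$ there is $p_K>0$ such that $P(I(t)>K\sqrt n)\ge p_K$ for all $t\in[T/4,T]$ and all large $n$.*

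*Proof.* Write $D=N^\circ\circ\Lambda$, with $N^\circ$ independent of $(X(0),A)$. Since $\Lambda(T)\le nbT$, the functional central limit theorems for $A$ and $N^\circ$ show that $\sup_{t\le T}|W|$ is tight. Gronwall's inequality in (5) gives (i).

In (ii), part (i) gives $\Lambda(t)/n\to\mu t$ uniformly, in probability. The claim follows by a random time change. The same argument in the filtration $(\mathcal F_t)$ handles $\tilde W$.

Suppose (iii) fails. Then the probabilities tend to zero along a sequence on which $t$, $\beta_n$ and $n^{-1}\sum_ix_i$ converge. By (4) and (5),
$$\hat X\le\Psi_b(\hat X(0)+\beta_n\cdot+W).$$
By (ii), the right side converges to a nondegenerate diffusion with Lipschitz drift. By Girsanov's theorem, this diffusion lies below $-K$ with positive probability at every positive time. This is a contradiction. ∎

Throughout, write
$$J_y(t)=\sum_k1_{\{\mu_k>y\}}I_k(t)$$
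for the number of idle servers faster than $y$.

## 4. Upper bounds for $\Pi_0$

Let $\mathcal H$ be generated by $\pi,\sigma,X(0)$ and the seed.

**Lemma 2.** *Suppose arrivals go to the idle server of highest rank, where the ranking and the initially idle set are $\mathcal H$-measurable. If server $k$ has rank $j$, then*
$$E\Big[\int_0^TI_k\,dt\,\Big|\,\mathcal H\Big]\le C\,\frac{n+I(0)^2}{j^2}+C\,\frac{I_k(0)I(0)}{j}.$$

*Proof.* Condition on $\mathcal H$ throughout. The bound is trivial for $j<2B\sqrt n/a$, so assume $j\ge2B\sqrt n/a$.

Let $N$ be the sum of the clocks of the servers ranked above $j$. Its rate is at most $\sum_ix_i-aj\le\lambda_n-aj/2$. Write this rate as $(1-\delta)\lambda_n$, so that $\delta\le1$ and $\delta\lambda_n\ge aj/2$.

Let $t_0=0$, and let $t_1<t_2<\cdots$ be the arrival times. Let $\mathcal A_i$ be the history of $(A,N)$ up to $t_i$. Set
$$\chi_i=N(t_{i-1},t_i]-1,\qquad V_0=I(0),\qquad V_i=(V_{i-1}+\chi_i)^+ .$$
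The $\chi_i$ are i.i.d., with mean $-\delta$ and second moment at most $C$. By induction, at most $V_i$ servers ranked above $j$ are idle just after $t_i$.

Call arrival $i$ *free* if $V_{i-1}+\chi_i=-1$. A free arrival finds no idle server ranked above $j$. Hence server $k$ is busy just after it.

Let $\omega_i$ be the time from $t_i$ to the first free arrival strictly after $t_i$. The number of arrivals this takes is the time for the walk with steps $\chi_{i+1},\chi_{i+2},\dots\ge-1$ to hit $-(V_i+1)$. Two applications of Wald's identity give
$$E[\omega_i\mid\mathcal A_i]=\frac{V_i+1}{\delta\lambda_n}.$$
We have $\omega_i\le t_{i+1}-t_i+\omega_{i+1}$ and $V_{i+1}\le V_i+N(t_i,t_{i+1}]$. Therefore
$$E[(t_{i+1}-t_i)\omega_i\mid\mathcal A_i]\le\lambda_n^{-2}E\Big[U^2+\frac{U(V_i+U+1)}\delta\ \Big|\ V_i\Big]\le\frac{C(V_i+1)}{\delta\lambda_n^2}.$$

The stopping time $\tau=A(T)+1$ has mean at most $Cn$. Sum the inequality $V_{i+1}^2\le V_i^2+2V_i\chi_{i+1}+\chi_{i+1}^2$ over $i<\tau\wedge M$, take expectations, and let $M\to\infty$. This Kingman-type argument gives
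$$2\delta\,E\sum_{i<\tau}V_i\le I(0)^2+Cn .$$

An idle period of server $k$ starts at time $0$ or at a ring of $N_k$. If it starts in $[t_i,t_{i+1})$, it lasts at most $\omega_i$. Since $N_k$ is independent of $(A,N)$,
$$E\int_0^TI_k\,dt\le I_k(0)E\omega_0+bE\sum_{i<\tau}(t_{i+1}-t_i)\omega_i\le I_k(0)\frac{I(0)+1}{\delta\lambda_n}+C\,\frac{n+I(0)^2}{(\delta\lambda_n)^2}.$$
Now use $\delta\lambda_n\ge aj/2$. ∎

Put $\psi(z)=\min(1,n/z^2)$, and let $\operatorname{rk}(k)$ be the rank of server $k$ under $\Pi_0$.

**Lemma 3.** *For $y\in[a,b]$,*
$$\sum_kE\big[1_{\{\mu_k>y\}}\psi(\operatorname{rk}(k))\big]\le C\Phi(y).$$

*Proof.* Let $k\le r$. Condition on $\pi(k)$ and on $\sigma_k=s$, and put $u=\bar F(s)$. Then
$$\operatorname{rk}(k)=1+\sum_{i\ne\pi(k)}1\{\ell(i)\le r,\ \sigma_{\ell(i)}>s\}.$$
The indicators have nonpositive covariances, because sampling is without replacement. So the variance is at most $n$. The mean is at least
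$$1+\frac{r-1}{n-1}(nu-1)\ge ru,$$
as one checks at $u=0$ and $u=1$.

Chebyshev's inequality bounds the conditional probability of $\operatorname{rk}(k)<ru/2$ by $4n/(ru)^2$. Hence the conditional mean of $\psi(\operatorname{rk}(k))$ is at most $8\psi(ru)$. The sampled servers therefore contribute at most
$$8r\int_0^1G_y(u)\psi(ru)\,du=8\int_0^rG_y(z/r)\psi(z)\,dz.$$

For $k>r$, we have $P(\mu_k>y)=m_n((y,b])\le G_y(1)$. So the unsampled servers contribute at most $\int_r^\infty G_y(z/r)\psi(z)\,dz$. Finally, (2) gives $\int_0^\infty G_y(z/r)\psi(z)\,dz\le2\Phi(y)$. ∎

## 5. What an admissible policy can learn

Fix an admissible policy and $t\le T$. Write $E_t=E[\,\cdot\mid\mathcal F_t]$, and define
$$p_{ki}=P(\pi(k)=i\mid\mathcal F_t),\qquad q_{ki}=\frac{L_k(x_i)}{\sum_jL_k(x_j)}.$$
Thus $q_{k\cdot}$ would be the posterior if the rates were drawn independently from $m_n$.

Comparing these two posteriors is a theme of compound decision theory; see [8, 9, 10] for independent observations. We need a comparison for adaptively collected data that holds for all servers at once.

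Put $h_k=d_k/a+e_k$. Then $\log L_k$ is $h_k$-Lipschitz on $[a,b]$. Since $h_k\le(1+N_k(T))/a+T+\sigma_k$, we have
$$E[e^{ah_k/2}\mid\pi]\le C. \tag{7}$$

**Lemma 4.**

*(a) For each $\varepsilon>0$ there are $c_\varepsilon>0$ and an event in $\mathcal F_t$, of probability at least $1-\varepsilon$, on which $p_{ki}\ge c_\varepsilon q_{ki}$ for all $k,i$.*

*(b) If $r\le\sqrt n$, then*
$$\sum_{k>r}I_k(t)\Big|\hat\mu_k(t)-\sum_ix_iq_{ki}\Big|=O_P(n^{1/4}).$$

*Proof.* Let $Z_i(y)=L_{\ell(i)}(y)/L_{\ell(i)}(x_i)$. By (3), the posterior weight of $\ell$ is proportional to $\prod_iL_{\ell(i)}(x_i)$. Exchanging $\ell(i)$ and $\ell(j)$ multiplies this weight by $Z_i(x_j)Z_j(x_i)$. So for any nonnegative $\mathcal F_t$-measurable function $f$ on pairs of servers,
$$E_tf(\ell(i),\ell(j))=E_t\big[f(\ell(j),\ell(i))\,Z_i(x_j)Z_j(x_i)\big]. \tag{8}$$
Taking $f(l,l')=1_{\{l=k\}}$ gives
$$p_{ki}L_k(x_j)=L_k(x_i)\,E_t\big[1_{\{\ell(j)=k\}}Z_i(x_j)\big].$$
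Summing over $j$ yields the exact identity
$$p_{ki}=q_{ki}\,E_tZ_i(\mu_k). \tag{9}$$

*(a)* Put $Y_i=h_{\ell(i)}$ and $\delta=a/4$. Choose a deterministic set $\mathcal J$ of at most $1+b/\delta$ indices such that every $x_i$ is within $\delta$ of some $x_j$ with $j\in\mathcal J$. Let
$$\Gamma=\sum_{j\in\mathcal J}E_te^{2\delta Y_j}.$$
By (7), $E\Gamma\le C$.

Given $i$, take such a $j$. Then $Z_i(x_j)Z_j(x_i)\le e^{\delta(Y_i+Y_j)}$. Applying (8) with $f(l,l')=e^{\delta(h_l-h_{l'})}$ gives
$$E_te^{\delta(Y_i-Y_j)}\le E_te^{2\delta Y_j}\le\Gamma .$$
By Jensen's inequality, both $\delta E_t(Y_i-Y_j)$ and $2\delta E_tY_j$ are at most $\log\Gamma$. Hence $E_tY_i\le(6/a)\log\Gamma$ for every $i$.

By (9) and Jensen's inequality again,
$$p_{ki}/q_{ki}\ge E_te^{-bY_i}\ge\Gamma^{-6b/a}.$$
Markov's inequality for $\Gamma$ proves (a).

*(b)* Define
$$\tilde Z_i(y)=1_{\{\ell(i)>r\}}Z_i(y)-1,\qquad f_d(y)=\frac1n\sum_i(x_i/b)^d\tilde Z_i(y),\qquad\Theta=\sum_{d\ge0}2^{-d}\sup_{[a,b]}|f_d| .$$

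Condition on $\pi$, and take distinct $i,j$ with $\ell(i),\ell(j)>r$. By (3), both $Z_i(y)$ and $Z_i(y)Z_j(y')$ are likelihood ratios, so both have mean one. Also $|Z_i|+|Z_i'|\le C^{1+N_{\ell(i)}(T)}$, so we may differentiate these identities in $y$ and $y'$.

It follows that, over unsampled indices, the variables $Z_i(y)-1$ are centred and uncorrelated, with bounded variances. The same is true of the derivatives $Z_i'(y)$. The sampled indices contribute at most $r/n\le n^{-1/2}$ to $|f_d|$, and nothing to $f_d'$. Since $\sup|f_d|\le|f_d(a)|+\int_a^b|f_d'|$, we obtain
$$E\Theta\le Cn^{-1/2}.$$

Let $\phi(x)$ be either $x$ or $b-x$. Expand $\phi(x)L_k(x)=\sum_dc_dx^d$ as a power series. For $k>r$ we have $e_k\le T$, and so
$$\sum_d|c_d|(2b)^d\le3b(2b)^{d_k}e^{2bT},\qquad\sum_jL_k(x_j)\ge na^{d_k}e^{-bT}.$$
Therefore
$$\sup_y\Big|\sum_i\phi(x_i)q_{ki}\tilde Z_i(y)\Big|\le C(2b/a)^{d_k}\Theta .$$

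Since $\phi\ge0$ and $Z_i\ge1+\tilde Z_i$, identity (9) gives
$$E_t\phi(\mu_k)\ge\sum_i\phi(x_i)q_{ki}-C(2b/a)^{d_k}E_t\Theta .$$
The two choices of $\phi$ together give $|\hat\mu_k-\sum_ix_iq_{ki}|\le C(2b/a)^{d_k}E_t\Theta$.

Finally, $E_t\Theta=O_P(n^{-1/2})$, while Cauchy–Schwarz and Lemma 1(i) give
$$\sum_{k>r}I_k(t)(2b/a)^{d_k}\le I(t)^{1/2}\Big(\sum_k(2b/a)^{2N_k(T)}\Big)^{1/2}=O_P(n^{3/4}).\qquad∎$$

## 6. A lower bound for all admissible policies

The next lemma says that no policy can confine idleness to a set of servers chosen in advance.

**Lemma 5.** *There are $\kappa,p\in(0,1)$ with the following property. Let $t\in[T/2,T]$ and $\sqrt n\le z\le\kappa n$. For every $\mathcal G_0$-measurable set $S$ of at most $z$ servers,*
$$P\Big(\sum_{k\notin S}I_k(t)\ge\kappa n/z\Big)\ge p .$$

*Proof.* We will choose $\kappa\le\min\{1/2,\sqrt T/2,1/(B+b)\}$ at the end. Put
$$v=\kappa n/z\ge1,\qquad \tau=v^2/n\le\kappa^2,\qquad s=t-\tau\ge T/4.$$
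Note that $z\tau=\kappa v$.

The increment $A(s,t]$ is stochastically at most $1+A(\tau)$, and $\lambda_n\tau\le Cv^2$. Apply Chebyshev's inequality to a sum of $\lfloor\lambda_n\tau+Mv\rfloor$ interarrival times. For $M\ge2$ this gives
$$P(A(s,t]>\lambda_n\tau+Mv)\le C/M.$$
By Lemma 1(iii), we can fix $M$, independently of $\kappa$, so that
$$E_1=\{I(s)>0,\ A(s,t]\le\lambda_n\tau+Mv\}$$
has probability at least $p_0/2$. This event belongs to $\mathcal G_s$, since $\mathcal G_0$ contains the arrival path.

Let $N$ be the number of rings in $(s,t]$ of the clocks outside $S$. Given $\mathcal G_s$, it is Poisson with a mean $\vartheta$ satisfying
$$\vartheta\ge\lambda_n\tau-(B+b)z\tau\ge\lambda_n\tau-v,\qquad\vartheta\ge av^2/2 .$$
Thus $E_2=\{N\ge\lambda_n\tau+(M+2)v\}$ has conditional probability at least
$$p'=\inf_{\vartheta\ge a/2}P\Big(\operatorname{Poisson}(\vartheta)\ge\vartheta+(M+3)\sqrt{2\vartheta/a}\Big).$$
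This infimum is positive, by the central limit theorem for large $\vartheta$ and directly for bounded $\vartheta$. Put $p=p_0p'/4$, which does not depend on $\kappa$. Then $P(E_1\cap E_2)\ge2p$.

Choose $K$ with $P(\sup_{[0,T]}I>K\sqrt n)\le p/2$. Consider the rings of idle servers in $(s,t]$ that occur while $I\le K\sqrt n$. Their expected number is at most $bK\sqrt n\,\tau\le bK\kappa v$. Now fix $\kappa$ so that also $bK\kappa\le p/2$. Then the event $E_3$, that at most $v$ rings in $(s,t]$ belong to idle servers, has probability at least $1-p$.

On $E_1\cap E_2\cap E_3$, the servers outside $S$ complete at least $\lambda_n\tau+(M+1)v$ jobs in $(s,t]$. The queue is empty at time $s$, so they start at most $\lambda_n\tau+Mv$ jobs. Hence at least $v$ of them are idle at time $t$. ∎

**Proposition 6.** *There are $K,c>0$ such that, for every admissible policy, $t\in[T/2,T]$ and $y\in[a,b]$,*
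$$E\big[J_y(t);\ I(t)\le K\sqrt n\big]\ge c\,\Phi(y).$$

*Proof.* Take $\kappa,p$ from Lemma 5. By Lemmas 1(i) and 4(a), for suitable $K$ and $c$ there is an event $\Omega\in\mathcal F_t$, of probability at least $1-p/4$, on which $I(t)\le K\sqrt n$ and $p_{ki}\ge cq_{ki}$ for all $k,i$.

Set $z_k=r\bar F(\sigma_k)$ for $k\le r$, and $z_k=\infty$ for $k>r$. In both cases $s(z_k/r)=\sigma_k$. The function $L_k(x)e^{(\sigma_k+T)x}$ is nondecreasing in $x$, so
$$\sum_{i:x_i>y}q_{ki}\ge\frac{\int_{(y,b]}e^{-(\sigma_k+T)x}m_n(dx)}{\int e^{-(\sigma_k+T)x}m_n(dx)}\ge\frac abe^{-bT}G_y(z_k/r).$$
Define a measure on $(0,\infty]$ by $\omega=E[\sum_kI_k(t)\delta_{z_k};\Omega]$. Conditioning on $\mathcal F_t$ gives
$$E[J_y(t);\Omega]\ge c\int G_y(z/r)\,\omega(dz). \tag{10}$$

Let $z^*=\kappa n/2$ and $z\in[\sqrt n,z^*]$. The set $S_z=\{k:z_k<z\}$ has mean size at most $z$. As in Lemma 3, its size is a sum of indicators with nonpositive covariances, so its variance is also at most $z$. Hence $P(|S_z|>2z)\le1/z\le p/4$.

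Apply Lemma 5 with $2z$ in place of $z$ to the set $S_z$, replaced by the empty set when $|S_z|>2z$. This gives
$$\omega([z,\infty])\ge\frac p2\cdot\frac{\kappa n}{2z}.$$

Let $\omega'$ be the image of the measure $nz^{-2}dz$ on $[\sqrt n,\infty)$ under $z\mapsto z\wedge z^*$. We have shown that every upper tail of $\omega$ is at least $c$ times that of $\omega'$. Since $G_y$ is nondecreasing,
$$\int G_y(z/r)\,\omega(dz)\ge c\int_{\sqrt n}^\infty G_y\big((z\wedge z^*)/r\big)\frac n{z^2}\,dz .$$
By (2), $G_y(z^*/r)\ge G_y(\kappa/2)\ge cG_y(1)=c\sup G_y$. So the last integral is at least $c\Phi(y)$. Combine this with (10). ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Define
$$g_n(t)=n^{-1/2}\int_0^t\sum_k(\mu_k-\mu_*)^+I_k\,ds,$$
$$f_n(t)=\hat X(0)+\beta_nt+W(t)-n^{-1/2}\int_0^t\sum_k(\mu_k-\mu_*)^-I_k\,ds .$$
By (5), $\hat X=\Psi_{\mu_*}(f_n+g_n)$. For every $\varepsilon>0$, the last term of $f_n$ is bounded in absolute value on $[0,T]$ by
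$$Tn^{-1/2}\Big(\varepsilon\sup_{[0,T]}I+b\,\#\{i:x_i<\mu_*-\varepsilon\}\Big).$$
By (H) and Lemma 1(i), that term tends to zero in probability. Lemma 1(ii) then gives
$$\Xi_n:=\Psi_{\mu_*}(f_n)\Rightarrow\xi$$
under any sequence of policies.

*(a)* It suffices to show that $g_n(T)\to0$ in probability. Fix $\varepsilon>0$ and put $y=\mu_*+\varepsilon$. Then
$$g_n(T)\le\varepsilon Tn^{-1/2}\sup_{[0,T]}I+bn^{-1/2}\int_0^TJ_y\,dt .$$
So it is enough to prove $\int_0^TJ_y\,dt=o_P(\sqrt n)$, and we may assume $y\le b$.

We have
$$G_y(u)\le\frac{b\,e^{-\varepsilon s(u)/2}}{a\,m_n([a,\mu_*+\varepsilon/2))},$$
and the denominator is bounded away from zero for large $n$. By (2) and dominated convergence,
$$n^{-1/2}\Phi(y)=\int_1^\infty G_y(z\sqrt n/r_n)\,z^{-2}dz\to0 .$$

Fix $K,L\ge1$. For large $n$, all servers of rank at most $L\sqrt n$ are sampled. By Lemma 3, the expected number of them with $\mu_k>y$ is at most $CL^2\Phi(y)=o(\sqrt n)$. Summing Lemma 2 over the higher ranks gives
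$$\limsup_n\,n^{-1/2}E\Big[\int_0^TJ_y\,dt;\ I(0)\le K\sqrt n\Big]\le\frac{C(1+K^2)}L .$$
Let $L\to\infty$, and then use tightness of $I(0)/\sqrt n$. The argument allows any $\mathcal H$-measurable initially idle set and order of the unsampled servers. Since $T$ is arbitrary, (a) follows.

*(b)* Choose $y>\mu_*$ with $m((y,b])>0$. Since $r_n=O(\sqrt n)$, (2) gives $\Phi(y)\ge c\sqrt n$ for large $n$. Proposition 6, with horizon $T/2$, shows that the bounded variables
$$\int_{T/4}^{T/2}\min(J_y/\sqrt n,K)\,dt$$
have means bounded away from zero. So there is $c_1>0$ with $P(g_n(T/2)\ge c_1)\ge c_1$ for large $n$.

Apply the time change to the departures after time $T/2$. As in Lemma 1(ii), this gives
$$f_n(T)=\zeta_n'+\zeta_n+o_P(1).$$
Here $\zeta_n'$ is tight and $\mathcal G_{T/2}$-measurable. The variable $\zeta_n$ is independent of $\mathcal G_{T/2}$ and converges in law to a centred normal with variance $\mu T/2$. Consequently
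$$\liminf_nP\big(g_n(T)\ge c_1,\ f_n(T)\ge0\big)>0 .$$

Now $\Xi_n(T)\ge f_n(T)$, and $\Xi_n(T)$ is tight. By (4), for some $M$ the event
$$0\le\Xi_n(T)\le M,\qquad\hat X(T)\ge\Xi_n(T)+c_1e^{-bT}$$
has probability bounded away from zero. On this event, $F(\hat X(T))-F(\Xi_n(T))$ is at least a positive constant. By (4), this difference is always nonnegative. Since $EF(\Xi_n(T))\to EF(\xi(T))$, (b) follows. ∎

### Proof of Theorem 2

Define the wasted capacity
$$\mathcal L=\sum_k\mu_kI_k-H(I)\ge0 .$$

*Step 1: regret is comparable to waste.* Couple $X^*$ and $X$ using the same arrivals. While $X^*=X$, let $X^*$ lose a customer whenever $X$ does, and additionally at rate $\mathcal L$. While $X^*<X$, drive its departures by an independent clock. This gives $X^*$ its correct departure rate and keeps $X^*\le X$.

With $I^*=(X^*-n)^-$, we have $0\le H(I^*)-H(I)\le b(X-X^*)$. Moreover,
$$E[X(t)-X^*(t)]=\int_0^tE\big[\mathcal L-(H(I^*)-H(I))\big]\,ds .$$
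It follows that
$$e^{-bT}\int_0^TE\mathcal L\,dt\le\mathcal R\le\int_0^TE\mathcal L\,dt. \tag{11}$$

*Step 2: decomposition by levels.* We have $\mathcal L=\int_a^b\mathcal L_y\,dy$, where $\mathcal L_y=J_y-(I-n_y)^+$. Let $J'_y=J_y-I+n_y$, which is the number of busy servers with rate at most $y$. Then $\mathcal L_y=\min(J_y,J_y')$. It equals $J_y$ when $I\le n_y$, and $J_y'$ when $I\ge n_y$.

*Step 3: upper bound.* Under $\Pi_0$ with $I(0)=0$, Lemma 2 and the trivial bound $T$ give
$$E\Big[\int_0^TI_k\,dt\,\Big|\,\mathcal H\Big]\le C\psi(\operatorname{rk}(k)).$$
Lemma 3 then yields $E\int_0^TJ_y\,dt\le C\Phi(y)$. Since also $\mathcal L_y\le J_y'\le n_y$, (11) gives $\mathcal R(\Pi_0)\le C\Delta_n(r)$.

*Step 4: lower bound.* Fix an admissible policy and $t\in[T/2,T]$. Take $K$ from Proposition 6. If $n_y\ge K\sqrt n$, that proposition gives $E\mathcal L_y(t)\ge c\Phi(y)$.

Suppose instead that $n_y<K\sqrt n$. Use Lemma 1(i) and (iii), Lemma 4(a), and Markov's inequality with (7). For suitable constants $M$ and $c$, they give an event in $\mathcal F_t$, of probability at least $p_K/2$, on which:

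- $K\sqrt n<I(t)\le n/4$;
- at least $n/2$ servers have $h_k\le M$;
- $p_{ki}\ge cq_{ki}$ for all $k,i$.

On this event, at least $n/4$ busy servers satisfy $q_{ki}\ge e^{-bM}/n$ for all $i$. Hence, on this event,
$$E_t\mathcal L_y(t)=E_tJ_y'(t)=\sum_{k\text{ busy}}\ \sum_{i\le n_y}p_{ki}\ge c\,n_y .$$

In both cases $E\mathcal L_y(t)\ge c\min\{n_y,\Phi(y)\}$. Integrate over $y$ and $t$, and apply (11). ∎

### Proof of the Corollary

(i) Here $n_y=0$ for $y<v_1$. For $y\ge v_1$ and large $n$, we have $n_y\ge\sqrt n\ge\Phi(y)$. Put $\theta=v_2/v_1-1$. Since $\bar F(s)\asymp e^{-v_1s}$,
$$\int_{v_1}^bG_y(u)\,dy=\int(x-v_1)\,\nu_u(dx)\asymp e^{-(v_2-v_1)s(u)}\asymp(u\wedge1)^\theta .$$
Therefore
$$\Delta_n(r)\asymp\sqrt n\Big(R^{-\theta}\int_1^Rz^{\theta-2}dz+R^{-1}\Big),$$
which gives the three cases.

(ii) Here $n_y\ge\sqrt n\ge\Phi(y)$ outside an interval of length $O(n^{-1/2})$. So $\Delta_n(r)=\int_a^b\Phi(y)\,dy+O(1)$.

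Only values $u\ge n^{-1/2}$ occur in $\Phi$, and for these $s(u)=O(\log n)$. Comparing sums with integrals and using (2) gives
$$\int(x-a)\,\nu_u(dx)\asymp\frac1{1+s(u)}\asymp\frac1{1+\log^+(1/u)} .$$
Finally, $\int_1^\infty z^{-2}(1+\log^+(R/z))^{-1}dz\asymp1/\log R$, as one sees by splitting the integral at $\sqrt R$. ∎

### Proof of Theorem 3

Define $\gamma_n$ like $\gamma$, with $m_n$ in place of $m$. Then $\gamma_n\to\gamma$ uniformly on $[0,T]$. Put
$$\rho_n(t)=n^{-1/2}\sum_k(\hat\mu_k(t)-\gamma(t))I_k(t),\qquad\tilde f_n(t)=\hat X(0)+\beta_nt+\tilde W(t).$$
By (6) and Lemma 1(ii),
$$\hat X=\Psi_\gamma\Big(\tilde f_n+\int_0^\cdot\rho_n\,ds\Big),\qquad\Psi_\gamma(\tilde f_n)\Rightarrow\eta. \tag{12}$$
By Lemma 1(i), $\sup_{[0,T]}|\rho_n|$ is tight. So if $\rho_n(t)^-$ or $|\rho_n(t)|$ tends to zero in probability for each $t>0$, then so does its integral over $[0,T]$.

*(a)* All servers start busy. Thus an unsampled server that is idle at time $t$ has $d_k\ge1$ and $e_k\le t$. For such a server, $L_k(x)/(xe^{-tx})$ is nondecreasing in $x$, and so
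$$\sum_ix_iq_{ki}\ge\gamma_n(t).$$
The sampled servers contribute at most $br_n/\sqrt n\to0$ to $|\rho_n(t)|$. Lemma 4(b) now gives $\rho_n(t)^-\to0$ in probability. By (4) and (12), the processes
$$\Xi^n=\Psi_\gamma\Big(\tilde f_n-\int_0^\cdot\rho_n^-\,ds\Big)$$
have the required properties.

*(b)* We may take $r=0$. Fix $t\in(0,T]$. By (12), it suffices to show that $\rho_n(t)\to0$ in probability. Let $\tau_k$ be the first ring of $N_k$, which is the first completion time of server $k$.

*Idle servers with at least two completions.* Let $I'$ be their number. It starts at zero and increases only at jumps of $N'=\sum_k(N_k-1)^+$. While positive, it decreases at every arrival. Hence
$$I'(t)\le\sup_{s\le t}\big(N'(s,t]-A(s,t]\big).$$

The intensity of $N'$ at time $s$ is $\sum_k\mu_k1_{\{\tau_k<s\}}$. With probability tending to one, at least $ne^{-bT}/2$ clocks do not ring by time $T$. On that event, the intensity is at most $\lambda_n-cn$ throughout $[0,T]$, and so
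$$n^{-1/2}I'(t)\le\sup_{s\le t}\big(V_n(t)-V_n(s)-c\sqrt n\,(t-s)\big).$$
Here $\sqrt n\,V_n(s)$ is the compensated version of $N'(s)$, minus $A(s)-\lambda_ns$.

The compensator of $N'$ is $nb$-Lipschitz. By the time change, $(V_n)$ is therefore tight with continuous limits. As in [4, Lemma 3.2], split the supremum into two ranges. For $t-s\le n^{-1/4}$, it is bounded by a vanishing modulus of continuity. For $t-s>n^{-1/4}$, it is at most $2\sup|V_n|-cn^{1/4}$. Thus $I'(t)=o_P(\sqrt n)$.

*Idle servers with exactly one completion.* Such a server $k$ has been idle since $\tau_k$. So $d_k=1$, $e_k=\tau_k$, and
$$\sum_ix_iq_{ki}=\gamma_n(\tau_k).$$

Fix $\varepsilon\in(0,t)$, and suppose one of these servers has $\tau_k<t-\varepsilon$. Then the queue is empty throughout $[\tau_k,t]$. Every server $l$ with $\tau_l\in(t-\varepsilon,t]$ therefore becomes idle at $\tau_l$, and $\Pi_1$ cannot select it before $k$. Hence
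$$I(t)\ge\#\{l:\tau_l\in(t-\varepsilon,t]\}.$$
The right side is at least $c\varepsilon n$ with probability tending to one, whereas $I(t)=O_P(\sqrt n)$. So, with probability tending to one, every idle server with exactly one completion has $\tau_k\in[t-\varepsilon,t]$.

Combining the two cases with Lemma 4(b), we get
$$|\rho_n(t)|\le n^{-1/2}I(t)\sup_{s\in[t-\varepsilon,t]}|\gamma_n(s)-\gamma(t)|+o_P(1).$$
Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## References

[1] M. Armony, Dynamic routing in large-scale service systems with heterogeneous servers, *Queueing Systems* 51 (2005), 287–329.

[2] B. Ata and I. Gurvich, On optimality gaps in the Halfin–Whitt regime, *Ann. Appl. Probab.* 22 (2012), 407–455.

[3] R. Atar, Central limit theorem for a many-server queue with random service rates, *Ann. Appl. Probab.* 18 (2008), 1548–1568.

[4] R. Atar and A. Shwartz, Efficient routing in heavy traffic under partial sampling of service times, *Math. Oper. Res.* 33 (2008), 899–909. Numbering follows arXiv:0711.2188.

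[5] P. Brémaud, *Point Processes and Queues: Martingale Dynamics*, Springer, 1981.

[6] B. Büke, A. Mukhopadhyay and Ö. Tekin, Load balancing with individually heterogeneous servers, arXiv:2607.13748.

[7] B. Büke and W. Qin, Many-server queues with random service rates in the Halfin–Whitt regime: a measure-valued process approach, arXiv:1905.04198.

[8] E. Greenshtein and Y. Ritov, Asymptotic efficiency of simple decisions for the compound decision problem, arXiv:0802.1319.

[9] Y. Han and J. Niles-Weed, Approximate independence of permutation mixtures, arXiv:2408.09341.

[10] Y. Liang and Y. Han, Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions, arXiv:2509.12584.

[11] S. van Kempen, J. Sanders, F. Sloothaak and M. G. Wolf, Learning adaptive SED for heterogeneous load balancing, arXiv:2609.06881.
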